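\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\qW}{q\text{-}\mathbb{W}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ann}{\mathrm{Ann}}

\title{Witt vectors and the quantum Frobenius for $SL_3$ skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quantum Frobenius maps for $SL_3$ skein modules at different roots of unity are the ghost components of a single structure. For $m$ coprime to $6$, the skein module of any oriented 3-manifold modulo $q^{m/3}-1$ is a module over the $q$-Witt vectors of its classical skein algebra. We use this to find the center of the skein algebra of a punctured surface over every commutative ring in which $q^{m/3}=1$.
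\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $SL_3$ skein module of an oriented 3-manifold is spanned by trivalent webs, subject to the relations of Kuperberg \cite{Kup96}. It is defined over the ring $\Z[t^{\pm1}]$, where $t=q^{1/3}$, and it deforms the ring of functions on the $SL_3$ character variety \cite{Sik05}. For a thickened surface it is an algebra, with a basis of non-elliptic webs \cite{SW07}.

The character variety appears a second time when $t$ is a root of unity. For $SL_2$ this was discovered by Bonahon and Wong \cite{BW16}. For $SL_3$, Bonahon and Higgins \cite{BH23} showed that threading a power sum polynomial along a knot gives a skein that can pass through any web. Higgins \cite{Hig24} then proved that threading respects the skein relations. The result is a Frobenius map $\Fr_d$ from the classical skein module to the skein module at a primitive $d$-th root of unity, for each $d$ coprime to $6$. Kim and Wang \cite{KW24} used it to describe the center of the skein algebra of a punctured surface.

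These results treat one root of unity at a time. Over $\Z[t^{\pm1}]$, however, the specializations are not independent, since roots of unity of orders $d$ and $pd$ become equal modulo a prime above $p$. The same congruences underlie the Habiro ring of a number field, which Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ24} introduced to hold the perturbative invariants of complex Chern--Simons theory. Wagner \cite{Wag24,Wag25} showed that the quotients of this ring by $q^m-1$ are a version of Witt vectors, and that these \emph{$q$-Witt vectors} make sense for every commutative ring.

Our goal is to show that $q$-Witt vectors are exactly what is needed to glue the Frobenius maps of skein theory together.

\subsection{Main results}

Throughout the paper $m$ is a positive integer coprime to $6$. For $d\mid m$ we put
\[
N_{m,d}=\frac{t^m-1}{t^d-1}=1+t^d+\dots+t^{m-d}.
\]

We begin with an identity in the quantum group. Let $X=(X_{ij})$ be the matrix of generators of $\mathcal O_q(SL_3)$. Let $\sigma_1$ be its trace, $\sigma_2$ the sum of its principal $2\times2$ quantum minors, and $P^{(m)}$ the power sum polynomial. The miraculous cancellations of \cite{Hig24} say that $P^{(m)}(\sigma_1,\sigma_2)=\sum_iX_{ii}^m$ when $t$ has order $m$. At $t=1$ the same expression is the trace of $X^m$. One formula contains both. A \emph{primitive necklace} of length $k$ is a cyclic word $(i_1\dots i_k)$ in the letters $1,2,3$ that is not a proper power.

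\begin{theorem}[Proposition \ref{necklace}]\label{A}
In $\mathcal O_q(SL_3)$ modulo $t^m-1$ we have
\[
P^{(m)}(\sigma_1,\sigma_2)=\sum_{d\mid m}N_{m,d}\sum_{(i_1\dots i_{m/d})}X_{i_1i_2}^dX_{i_2i_3}^d\cdots X_{i_{m/d}i_1}^d,
\]
where the inner sum is over primitive necklaces of length $m/d$.
\end{theorem}

The right side has the shape of a Witt vector. Our main theorem says that this is true of every skein in every 3-manifold. Write $\Sk(M)$ for the skein module over $\Z[t^{\pm1}]$ and $\Sk_1(M)$ for the commutative ring obtained by setting $t=1$. The $q$-Witt vectors $\qW_m$ and their ghost maps $\gh_n$ are recalled in Section \ref{witt}.

\begin{theorem}[Theorem \ref{main}]\label{B}
For every oriented 3-manifold $M$, the quotient $\Sk(M)/(t^m-1)$ is a module over $\qW_m(\Sk_1(M))$. At a primitive $d$-th root of unity, with $d\mid m$, a Witt vector $x$ acts by adding the skein $\Fr_d(\gh_{m/d}x)$. These are the only module structures with this property that are natural under embeddings of 3-manifolds. For $M=\Sigma\times I$ the action comes from an algebra homomorphism
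\[
\mathcal F_m:\qW_m(\Sk_1(\Sigma))\longrightarrow Z\big(\Sk(\Sigma)/(t^m-1)\big).
\]
\end{theorem}

In particular, each \'etale factor of the character ring of $M$ cuts out a summand of $\Sk(M)/(t^m-1)$, after inverting an integer, on which the Habiro ring of that factor acts (Corollary \ref{habiro}).

For punctured surfaces, Witt vectors account for all central elements other than the loops around the punctures. The ground ring may have torsion and nilpotents.

\begin{theorem}[Theorem \ref{center} and Corollary \ref{universal}]\label{C}
Let $\Sigma$ be a connected punctured surface of negative Euler characteristic, and let $R$ be any commutative ring with an element $t$ such that $t^m=1$. The center of $\Sk(\Sigma;R)$ is spanned by the elements
\[
c\cdot\mathcal F_d([W])\cdot\Pi .
\]
Here $d\mid m$, the scalar $c\in R$ satisfies $c(t^d-1)=0$, the vector $[W]$ is the Teichm\"uller lift of a non-elliptic web, and $\Pi$ is a product of peripheral loops. Moreover $\mathcal F_m$ is injective, and the center of $\Sk(\Sigma)/(t^m-1)$ is generated by its image and the peripheral loops.
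\end{theorem}

We also obtain a converse to the theorem of Bonahon and Higgins, which lists all transparent polynomials over such a ring (Corollary \ref{transparent}).

For $R=\mathbb C$, Theorem \ref{C} reduces to the theorem of Kim and Wang at orders coprime to $6$. Its proof uses their results and the leading term method of Frohman, Kania-Bartoszynska and L\^e \cite{FKBL19}. Witt vectors were found in the center of the Weyl algebra modulo $p^n$ by Stewart and Vologodsky \cite{SV13}. The formula by which we let Witt vectors act is modeled on Wagner's description of the $q$-Witt vectors of a $\Lambda$-ring \cite{Wag24}. The ring $\Sk_1(M)$ does not inherit a $\Lambda$-structure from the power sums (Remark \ref{noadams}), and it is for this reason that Witt vectors are needed. For Frobenius maps in other ranks see \cite{GJS19,KLW25}, and for closed surfaces see \cite{Div26}.

The results have definite limits. They glue and refine the known Frobenius maps, and they do not settle a named conjecture. We do not treat orders divisible by $2$ or $3$. Theorem \ref{B} includes closed surfaces but Theorem \ref{C} does not. Finally, the Habiro ring is shown to act on each quotient by $t^m-1$, and not on the full cyclotomic completion.

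\section{Witt vectors}\label{witt}

Let $\A=\Z[t^{\pm1}]$ and $\A_m=\A/(t^m-1)$. Let $\zeta_d$ be a primitive $d$-th root of unity, and regard $\Z[\zeta_d]$ as an $\A$-algebra by $t\mapsto\zeta_d$. We will use three elementary facts.
\begin{itemize}
\item The map $\A_m\to\prod_{e\mid m}\Z[\zeta_e]$ is injective and finite. Hence an element of a free $\A_m$-module is determined by its values at the $\zeta_e$.
\item For $d,e\mid m$, the value of $N_{m,d}$ at $\zeta_e$ is $m/d$ if $e\mid d$, and is $0$ otherwise.
\item The annihilator of $t^d-1$ in $\A_m$ is generated by $N_{m,d}$.
\end{itemize}

\subsection{Truncated Witt vectors}

For a commutative ring $B$, the ring $\W_m(B)$ consists of the tuples $x=(x_k)_{k\mid m}$ in $B$. Its ring structure is the unique functorial one for which the ghost maps
\[
\gh_n(x)=\sum_{k\mid n}k\,x_k^{n/k},\qquad n\mid m,
\]
are homomorphisms. The Teichm\"uller lift $[b]=(b,0,\dots,0)$ has $\gh_n[b]=b^n$. For $k\mid m$ there are a ring map $\mathsf F_k:\W_m\to\W_{m/k}$ and an additive map $\mathsf V_k:\W_{m/k}\to\W_m$ with
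\begin{equation}\label{ghost}
\gh_n\mathsf F_k=\gh_{nk},\qquad
\gh_n\mathsf V_k=\begin{cases}k\,\gh_{n/k}&k\mid n,\\0&k\nmid n.\end{cases}
\end{equation}
See \cite{Hes15} for these facts and for Dwork's lemma.

The vectors with $x_j=0$ for all $j<k$ form a subgroup, and $x\mapsto x_k$ is additive on it. The vector $\mathsf V_k(y)$ lies in this subgroup and has $k$-th coordinate $y_1$. We can therefore remove the coordinates of a Witt vector one at a time.

\begin{lemma}\label{kernel}
Let $J\subset B$ be an ideal that is additively generated by a set $G$. The kernel of the surjection $\W_m(B)\to\W_m(B/J)$ is additively generated by the vectors $\mathsf V_k[g]$ with $k\mid m$ and $g\in G$.
\end{lemma}

\begin{proof}
The kernel consists of the vectors with all coordinates in $J$. If the first nonzero coordinate of such a vector is $x_k=\sum n_ig_i$, subtract $\sum n_i\mathsf V_k[g_i]$ and repeat.
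\end{proof}

Now suppose that $B$ is torsion free and has ring endomorphisms $\psi^n$ with $\psi^1=\mathrm{id}$, $\psi^n\psi^{n'}=\psi^{nn'}$, and $\psi^p(y)\equiv y^p$ modulo $p$ for every prime $p$. Dwork's lemma gives ring maps $s_d:B\to\W_d(B)$ with $\gh_ns_d=\psi^n$.

\begin{lemma}\label{decomposition}
For such a ring $B$, every $x\in\W_m(B)$ is uniquely of the form
\[
x=\sum_{d\mid m}\mathsf V_{m/d}\,s_d(y_d),\qquad y_d\in B,
\]
and then $\gh_{m/e}(x)=\sum_{e\mid d\mid m}\frac md\,\psi^{d/e}(y_d)$.
\end{lemma}

\begin{proof}
The first coordinate of $s_d(y)$ is $y$. Removing the coordinates of $x$ in increasing order therefore determines the $y_d$ one after another. The formula follows from \eqref{ghost}.
\end{proof}

\subsection{The $q$-Witt vectors}

\begin{definition}[\cite{Wag24}]\label{qwitt}
The ring $\qW_m(B)$ is the quotient of $\W_m(B)[t]$ by the ideal generated by
\[
(t^d-1)\,\mathsf V_{m/d}(x)\qquad\text{and}\qquad N_{d,f}\,\mathsf V_{m/d}(x)-\mathsf V_{m/f}\mathsf F_{d/f}(x),
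\]
for all $f\mid d\mid m$ and $x\in\W_d(B)$.
\end{definition}

Our variable $t$ is called $q$ in \cite{Wag24}. By \eqref{ghost}, the map
\[
\W_m(B)[t]\to B\otimes\Z[\zeta_e],\qquad x\mapsto\gh_{m/e}(x),\quad t\mapsto\zeta_e,
\]
kills both families of generators, for every $e\mid m$. Wagner proves that the induced maps on $\qW_m(B)$ are jointly injective when $B$ is torsion free.

\section{$SL_3$ skein modules and algebras}

\subsection{Webs and skein relations}

We follow the conventions of \cite{Hig24}. The $\A$-module $\Sk(M)$ is spanned by isotopy classes of framed oriented webs in $M$, whose vertices are trivalent sources and sinks. There are four kinds of relations.
\begin{itemize}
\item A crossing equals $t^{\pm2}$ times its oriented smoothing plus $t^{\mp1}$ times the web with one source and one sink.
\item A circle equals $t^6+1+t^{-6}$.
\item A bigon equals $-(t^3+t^{-3})$ times a strand.
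\item A square equals the sum of its two smoothings.
\end{itemize}
We write $\Sk(M;R)=\Sk(M)\otimes_\A R$ and $\Sk(\Sigma)=\Sk(\Sigma\times I)$.

Links span $\Sk(M)$. For every oriented surface $\Sigma$, the algebra $\Sk(\Sigma)$ is a free $\A$-module on the non-elliptic webs \cite{SW07}. At $t=1$, changing a crossing or a framing has no effect, so $\Sk_1(M)=\Sk(M)/(t-1)$ is a commutative ring under disjoint union.

By a \emph{handlebody} in $M$ we mean a regular neighborhood of a finite graph, not necessarily connected. A handlebody $H$ is a thickened surface, so $\Sk(H)$ is a free module and, once a product structure is chosen, an algebra.

\subsection{Threading and the Frobenius map}

Identify $\Z[e_1,e_2]$ with the symmetric elements of $\Z[\lambda_1,\lambda_2,\lambda_3]/(\lambda_1\lambda_2\lambda_3-1)$, where $e_1,e_2$ are the elementary symmetric functions. The substitutions $\lambda_i\mapsto\lambda_i^n$ define endomorphisms $\psi^n$ as in Lemma \ref{decomposition}. The power sum polynomial is $P^{(n)}=\psi^n(e_1)$, and $\psi^n(e_2)=P^{(n)}(e_2,e_1)$. For $e\mid d$ we have
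\begin{equation}\label{composition}
P^{(d)}=P^{(d/e)}\big(P^{(e)}(e_1,e_2),\,P^{(e)}(e_2,e_1)\big).
\end{equation}

To thread $e_1^ae_2^b$ along a framed knot is to take $a+b$ parallel copies and reverse $b$ of them. This extends linearly to polynomials. We write $L^{[P]}$ for the result of threading $P$ along every component of a link $L$.

\begin{theorem}[\cite{BH23,Hig24}]\label{known}
Let $d$ be coprime to $6$. The assignment $L\mapsto L^{[P^{(d)}]}$ defines a linear map $\Fr_d:\Sk_1(M)\to\Sk(M;\Z[\zeta_d])$. For a thickened surface it is an algebra homomorphism into the center. Threaded links are transparent: the class of $W\cup L^{[P^{(d)}]}$ does not change when $L$ passes through the web $W$.
\end{theorem}

We use this theorem only for thickened surfaces. There the modules are free, so the statement over $\Z[\zeta_d]$ also follows from the statement over $\mathbb C$.

\begin{remark}\label{noadams}
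Threading $P^{(m)}$ does not respect the skein relations modulo $t^m-1$ when $m>1$. At $t=1$ it would send $\mathrm{tr}\,\gamma$ to $\mathrm{tr}\,\gamma^m$ for every loop $\gamma$. The Cayley--Hamilton theorem gives the relation
\[
\mathrm{tr}(ab^2)-\mathrm{tr}(ab^{-1})=\mathrm{tr}(b)\,\mathrm{tr}(ab)-\mathrm{tr}(b^{-1})\,\mathrm{tr}(a).
\]
Take $a=1+E_{12}$ and $b=1+xE_{21}$. After raising every loop to the $m$-th power, the coefficients of $x^m$ on the two sides are $2^m+1$ and $3$.
\end{remark}

\subsection{The ring of loops}

Let $\Pp(M)$ be the polynomial ring over $\Z$ with two variables $e_1(\gamma),e_2(\gamma)$ for each free homotopy class $\gamma$ of oriented loops in $M$. It is a tensor product of copies of $\Z[e_1,e_2]$, so it carries operations $\psi^n$ and Lemma \ref{decomposition} applies to it.

A framed link \emph{represents} a monomial of $\Pp(M)$ if it has one component in the class $\gamma$ for each factor $e_1(\gamma)$, and one in the reversed class for each factor $e_2(\gamma)$. Sending a monomial to such a link defines a surjective ring map
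\[
\ev:\Pp(M)\to\Sk_1(M).
\]
Let $J(M)$ be its kernel. An embedding $H\subset M$ induces a map $\Pp(H)\to\Pp(M)$ that commutes with $\ev$ and with the $\psi^n$.

\begin{lemma}\label{local}
The ideal $J(M)$ is additively generated by the images of the ideals $J(H)$, as $H$ ranges over the handlebodies in $M$.
\end{lemma}

\begin{proof}
Let $J'\subset J(M)$ be the subgroup generated by these images. We construct a left inverse to $\Pp(M)/J'\to\Sk_1(M)$.

Given a web $W$, choose a handlebody $H$ containing it. Send $W$ to the image in $\Pp(M)/J'$ of its class in $\Sk_1(H)=\Pp(H)/J(H)$. The result does not depend on $H$, because any two choices contain a common regular neighborhood of $W$. It is invariant under isotopy, because an ambient isotopy carries $H$ along and preserves the homotopy classes of its loops.

The webs in a skein relation all lie in one handlebody, namely the union of the ball where they differ with a neighborhood of their common part. So the assignment respects the skein relations. It sends a link representing a monomial back to that monomial.
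\end{proof}

\section{The action of Witt vectors on skein modules}

We first treat the quantum group, where the pattern is easiest to see. We then construct the action on skein modules, checking each identity inside a handlebody.

\subsection{Miraculous cancellations modulo $t^m-1$}

\begin{proposition}\label{necklace}
The identity of Theorem \ref{A} holds, for any choice of starting point on each necklace.
\end{proposition}

\begin{proof}
The algebra $\mathcal O_q(SL_3)$ is a free $\A$-module \cite{Gav07}, so it is enough to compare the two sides at $t=\zeta_e$ for each $e\mid m$.

Let $F$ be the Parshall--Wang map \cite{PW91}, which is the central homomorphism $X_{ij}\mapsto X_{ij}^e$ from $\mathcal O_1(SL_3)$. The cancellations of \cite{Hig24} state that
\[
P^{(e)}(\sigma_1,\sigma_2)=F(\sigma_1),\qquad P^{(e)}(\sigma_2,\sigma_1)=F(\sigma_2).
\]
By \eqref{composition}, the left side of the identity is $F(\mathrm{tr}\,X^{m/e})$.

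This trace is a sum over closed walks of length $m/e$ on $\{1,2,3\}$. Each walk is a power of a primitive necklace of length $m/d$, for some $d$ with $e\mid d\mid m$, and each such necklace arises from $m/d$ walks. After applying $F$, its total contribution is $\frac md\,X_{i_1i_2}^d\cdots X_{i_{m/d}i_1}^d$, a product of central elements. This agrees with the right side, since $N_{m,d}$ has value $m/d$ when $e\mid d$ and vanishes otherwise.
\end{proof}

\subsection{Transparency modulo $t^d-1$}

\begin{lemma}\label{handlebody}
Let $H$ be a handlebody, $W\subset H$ a web, and $L\subset H\setminus W$ a link representing a monomial $y\in\Pp(H)$. If $d$ is coprime to $6$ and $e\mid d$, then
\[
W\cup L^{[P^{(d)}]}=\Fr_e\big(\ev\,\psi^{d/e}y\big)\cdot W\qquad\text{in }\Sk(H;\Z[\zeta_e]).
\]
\end{lemma}

\begin{proof}
By \eqref{composition}, we can form $L^{[P^{(d)}]}$ in two steps. First thread $P^{(d/e)}$ along $L$, which gives a linear combination of links whose class in $\Sk_1(H)$ is $\ev\,\psi^{d/e}y$. Then thread $P^{(e)}$ along every component of each of these links. By Theorem \ref{known} the threaded links can be lifted above $W$, where they represent $\Fr_e(\ev\,\psi^{d/e}y)$.
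\end{proof}

\begin{proposition}\label{theta}
Let $d$ be coprime to $6$. For every oriented 3-manifold $M$ there is a ring homomorphism
\[
\Theta_d:\Pp(M)\to\mathrm{End}_\A\,\Sk(M;\A_d)
\]
such that $\Theta_d(y)W=W\cup L^{[P^{(d)}]}$ whenever $L$ is disjoint from $W$ and represents the monomial $y$.
\end{proposition}

\begin{proof}
Two choices of $L$ are related by isotopies in the complement of $W$, crossing changes of $L$ with itself or with an edge of $W$, and changes of framing. A crossing change or framing change takes place inside a handlebody $H$ that contains $W$ and both links, and in which the two links represent the same monomial. By Lemma \ref{handlebody}, the two threaded skeins agree at $\zeta_e$ for every $e\mid d$. Since $\Sk(H;\A_d)$ is free, they agree in $\Sk(H;\A_d)$, and hence in $\Sk(M;\A_d)$.

So $\Theta_d(y)W$ is independent of $L$. It respects isotopies of $W$, since we can carry $L$ along. It respects a skein relation, since we can choose $L$ disjoint from the webs involved and from the ball where they differ. Finally, the disjoint union of links representing $y$ and $y'$ represents $yy'$.
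\end{proof}

\subsection{The action for 3-manifolds}

For $d\mid m$, multiplication by $N_{m,d}$ is a well-defined map $\Sk(M;\A_d)\to\Sk(M;\A_m)$. We write $\bar s$ for the reduction of $s\in\Sk(M;\A_m)$ modulo $t^d-1$.

\begin{theorem}\label{main}
There is a unique way to make $\Sk(M;\A_m)$ a module over the $\A$-algebra $\qW_m(\Sk_1(M))$, for all oriented 3-manifolds $M$, such that:
\begin{enumerate}
\item the action commutes with the maps induced by orientation preserving embeddings;
\item at $t=\zeta_e$, with $e\mid m$, a vector $x\in\W_m(\Sk_1(M))$ acts by adding the transparent skein $\Fr_e(\gh_{m/e}x)$.
\end{enumerate}
For $d\mid m$, $x\in\W_m(\Sk_1(M))$ and $x'\in\W_d(\Sk_1(M))$, the actions satisfy
\begin{equation}\label{FV}
\overline{x\cdot s}=\mathsf F_{m/d}(x)\cdot\bar s,\qquad
\mathsf V_{m/d}(x')\cdot s=N_{m,d}\,(x'\cdot\bar s).
\end{equation}
If $M=\Sigma\times I$, then $x$ acts by multiplication by the central element $\mathcal F_m(x)=x\cdot\emptyset$, and $\mathcal F_m$ is an algebra homomorphism.
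\end{theorem}

\begin{proof}
\emph{Step 1: an action of $\W_m(\Pp(M))$.} Write $x\in\W_m(\Pp(M))$ as in Lemma \ref{decomposition}, and define
\[
T(x)\,s=\sum_{d\mid m}N_{m,d}\,\Theta_d(y_d)\,\bar s,\qquad s\in\Sk(M;\A_m).
\]
This is additive in $x$ and natural under embeddings.

In a handlebody $H$, Lemmas \ref{handlebody} and \ref{decomposition} give, at $t=\zeta_e$,
\begin{equation}\label{value}
T(x)\,s=\sum_{e\mid d\mid m}\tfrac md\,\Fr_e\big(\ev\,\psi^{d/e}y_d\big)\,s=\Fr_e\big(\ev\,\gh_{m/e}x\big)\,s .
\end{equation}
The maps $\Fr_e\circ\ev\circ\gh_{m/e}$ are ring homomorphisms, and $\Sk(H;\A_m)$ is free. It follows that $T(1)=1$ and $T(xx')=T(x)T(x')$ for $H$. In the same way, \eqref{value} and \eqref{ghost} show that $T$ satisfies \eqref{FV} and kills the two families of elements in Definition \ref{qwitt}.

Now let $M$ be arbitrary. Finitely many Witt vectors over $\Pp(M)$ involve only finitely many variables. Given a web $W$, choose disjoint knots for these variables in the complement of $W$. A regular neighborhood $H$ of the union contains $W$, and the Witt vectors come from $\Pp(H)$. By naturality, all the identities just proved hold in $M$ when applied to $W$. Thus $T$ is an action of $\qW_m(\Pp(M))$, and it satisfies \eqref{FV} and (2).

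\emph{Step 2: descent to $\Sk_1(M)$.} By Lemmas \ref{kernel} and \ref{local}, the kernel of $\W_m(\Pp(M))\to\W_m(\Sk_1(M))$ is additively generated by the vectors $\mathsf V_k[g]$, where $g$ comes from $J(H_0)$ for some handlebody $H_0\subset M$.

Let $W$ be a web. After an isotopy, $W$ is disjoint from $H_0$, so there is a handlebody $H$ containing both. The element $g$ comes from some $\tilde g\in J(H)$. Every ghost component of $\mathsf V_k[\tilde g]$ is a multiple of $\tilde g$, so $\ev$ kills it. By \eqref{value}, $T(\mathsf V_k[\tilde g])$ vanishes on $\Sk(H;\A_m)$. Hence $T(\mathsf V_k[g])W=0$ in $M$.

So $T$ descends to $\W_m(\Sk_1(M))$. The elements in Definition \ref{qwitt} lift to $\Pp(M)$ and still act by zero.

\emph{Step 3: uniqueness and surfaces.} Any Witt vector over $\Sk_1(M)$ and any web come from a common handlebody. There (2) determines the action, by freeness, and then (1) determines it in $M$.

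If $M=\Sigma\times I$, the link $L$ in Proposition \ref{theta} can be placed above $W$ or below it. Therefore $x\cdot W=\mathcal F_m(x)\,W=W\,\mathcal F_m(x)$.
\end{proof}

\subsection{The Habiro ring}

For an \'etale $\Z$-algebra $B$, Wagner \cite{Wag25} constructs a Habiro ring $\mathcal H_B$, which extends the construction of \cite{GSWZ24} for rings of integers. He shows that $\mathcal H_B/(t^m-1)\cong\qW_m(B)$.

\begin{corollary}\label{habiro}
Suppose that $\Sk_1(M)[1/\Delta]=B\times B'$ for an integer $\Delta\ge1$, with $B$ \'etale over $\Z$. Then $\Sk(M;\A_m)[1/\Delta]$ has a canonical direct summand that is a module over $\mathcal H_B$. At $t=\zeta_e$ this summand is the image of the idempotent $\Fr_e(1_B)$, and the summands are compatible with reduction modulo $t^d-1$ for $d\mid m$.
\end{corollary}

\begin{proof}
The functor $\qW_m$ commutes with finite products and with inverting an integer. So Theorem \ref{main} gives an action of $\qW_m(B)\times\qW_m(B')$, and we take the image of the idempotent $[1_B]$. All of its ghost components equal $1_B$, and $\mathsf F_k[1_B]=[1_B]$. The last two claims follow from (2) and \eqref{FV}.
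\end{proof}

\section{The center over an arbitrary ring}

In this section $\Sigma$ is a connected surface of genus $g$ with $p\geq1$ punctures and negative Euler characteristic. A \emph{peripheral loop} is an oriented simple loop around one puncture. There are $2p$ of them, and they are central in $\Sk(\Sigma)$.

\subsection{Coordinates and leading terms}

Fix an ideal triangulation without self-folded triangles. Douglas and Sun \cite{DS24} assign to each non-elliptic web a vector of non-negative integers, two for each edge and one for each triangle. If the web crosses an edge $a$ times in one direction and $b$ times in the other, in minimal position, the two coordinates there are $a+2b$ and $2a+b$.

Each triangle gives nine linear forms in these coordinates, called rhombus numbers. Let $\Lambda$ be the lattice of integer vectors whose rhombus numbers are integers; it has rank $16g-16+8p$. Let $\Gamma\subset\Lambda$ be the set where all rhombus numbers are non-negative. Order $\Lambda$ by the sum of the coordinates, and then lexicographically. This order is invariant under translation, and it is a well-order on $\Gamma$.

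We need the following results from the literature.

\begin{theorem}\label{inputs}
\leavevmode
\begin{enumerate}
\item \cite{DS24} The coordinates give a bijection $v\leftrightarrow W_v$ between $\Gamma$ and the non-elliptic webs. Each rhombus number equals $1$ on exactly one of the six oriented corner arcs of its triangle, and equals $0$ on the other five.
\item \cite{Kim22} There is an integral skew form $\langle\,,\rangle$ on $\Lambda$ such that $W_vW_{v'}$ is a unit of $\A$ times $W_{v+v'}$ plus lower terms, and this unit is $t^{\langle v,v'\rangle}$ times the corresponding unit for $W_{v'}W_v$. For $t\in\mathbb C^*$, the quantum trace embeds $\Sk(\Sigma;\mathbb C)$ in the quantum torus on $\Lambda$, in which $x^vx^{v'}=t^{\langle v,v'\rangle}x^{v'}x^v$. The highest term of the image of $W_v$ is $x^v$, up to a unit.
\item \cite{KW24} Let $e$ be coprime to $6$. Under the quantum trace, $\Fr_e$ corresponds to $x^v\mapsto x^{ev}$. In particular $\Fr_e(W_v)$ is a unit of $\Z[\zeta_e]$ times $W_{ev}$ plus lower terms.
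\item \cite{KW24} At $t=\zeta_e$, with $e$ coprime to $6$, the domain $\Sk(\Sigma;\mathbb C)$ has rank $e^{16g-16+6p}$ over its center.
\end{enumerate}
\end{theorem}

Call the coordinate vectors of the peripheral loops \emph{peripheral vectors}, and let $\Lambda_0$ be the subgroup they generate. Each oriented corner arc lies on exactly one peripheral loop. By (1), each rhombus number is therefore $1$ on exactly one peripheral vector and $0$ on the others.

This has two consequences. First, every peripheral vector is nonzero and $\Gamma$ contains no line, so some rhombus number is $1$ on it; hence $\Lambda_0$ is a direct summand of rank $2p$. Second, the sum of the peripheral vectors has all rhombus numbers equal to $1$, so $\Gamma$ generates $\Lambda$.

\begin{lemma}\label{lattice}
Let $d$ be coprime to $6$, and let $v\in\Gamma$ satisfy $\langle v,\Lambda\rangle\subset d\Z$. Then $v=du+\pi$, where $u\in\Gamma$ and $\pi$ is a sum of peripheral vectors.
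\end{lemma}

\begin{proof}
Let $\Lambda_d=\{v\in\Lambda:\langle v,\Lambda\rangle\subset d\Z\}$. Peripheral loops are central, so $\Lambda_d$ contains $d\Lambda+\Lambda_0$, which has index $d^{16g-16+6p}$. At $t=\zeta_d$ the quantum torus has rank $[\Lambda:\Lambda_d]$ over its center. A subalgebra satisfies every polynomial identity of the quantum torus, so its rank over its own center cannot be larger. Theorem \ref{inputs}(4) now forces $\Lambda_d=d\Lambda+\Lambda_0$.

Subtract peripheral vectors from $v$ for as long as the result stays in $\Gamma$, and call the result $v_0$. Write $v_0=dv'+\sum n_i\pi_i$, where $v'\in\Lambda$ and the $\pi_i$ are the peripheral vectors. For each $i$ we have $v_0-\pi_i\notin\Gamma$. So there is a rhombus number $r$ with $r(\pi_i)=1$ and $r(v_0)=0$, and $r$ vanishes on the other peripheral vectors. Applying $r$ gives $d\mid n_i$.

Thus $v_0=du$ with $u\in\Lambda$. The rhombus numbers of $u$ are non-negative, so $u\in\Gamma$.
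\end{proof}

\subsection{The center}

For $v\in\Gamma$, let $d(v)$ be the greatest common divisor of $m$ and the integers $\langle v,\Lambda\rangle$. Choose a decomposition $v=d(v)u+\pi$ as in Lemma \ref{lattice}, and let $\Pi$ be the product of the peripheral loops in $\pi$. Define the central element
\[
Z_v=\mathcal F_{d(v)}([W_u])\cdot\Pi\ \in\ \Sk(\Sigma;\A_{d(v)}).
\]

\begin{lemma}\label{leading}
The element $Z_v$ is a unit of $\A_{d(v)}$ times $W_v$ plus lower terms.
\end{lemma}

\begin{proof}
Put $d=d(v)$. For $e\mid d$, the value of $Z_v$ at $\zeta_e$ is $\Fr_e(W_u^{d/e})\,\Pi$. By Theorem \ref{inputs}(2) and (3), this is a unit times $W_v$ plus lower terms. So the coefficient in $Z_v$ of any web above $W_v$ vanishes at every $\zeta_e$, and is zero.

The coefficient of $W_v$ becomes a unit in $\prod_{e\mid d}\Z[\zeta_e]$. That ring is an integral extension of $\A_d$, so the coefficient is already a unit in $\A_d$.
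\end{proof}

Let $R$ be a commutative $\A_m$-algebra. If $c\in R$ is killed by $t^d-1$, then multiplication by $c$ is a well-defined map $\Sk(\Sigma;\A_d)\to\Sk(\Sigma;R)$. It is a map of $\Sk(\Sigma)$-bimodules, so it sends central elements to central elements.

\begin{theorem}\label{center}
For every commutative $\A_m$-algebra $R$,
\[
Z\big(\Sk(\Sigma;R)\big)=\bigoplus_{v\in\Gamma}\Ann_R\big(t^{d(v)}-1\big)\cdot Z_v .
\]
\end{theorem}

\begin{proof}
Every summand is central. By Lemma \ref{leading}, a nonzero element of the summand indexed by $v$ has leading web $W_v$, so the sum is direct.

Conversely, let $z$ be a nonzero central element with leading term $cW_v$. For $v'\in\Gamma$, the coefficient of $W_{v+v'}$ in $zW_{v'}-W_{v'}z$ is a unit times $c\,(t^{\langle v,v'\rangle}-1)$, by Theorem \ref{inputs}(2). Hence $c\,t^{\langle v,v'\rangle}=c$.

The integers $n$ with $c\,t^n=c$ form a subgroup of $\Z$ containing $m$. Since $\Gamma$ generates $\Lambda$, this subgroup contains $d(v)$. So $c\in\Ann_R(t^{d(v)}-1)$.

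Let $\epsilon\in\A_{d(v)}$ be the leading coefficient of $Z_v$. Then $z-c\,\epsilon^{-1}Z_v$ is central, and it is zero or has a smaller leading web. We conclude by induction along the well-order.
\end{proof}

\begin{corollary}\label{universal}
The map $\mathcal F_m$ embeds $\qW_m(\Sk_1(\Sigma))$ in the center of $\Sk(\Sigma;\A_m)$. Its image and the peripheral loops generate the center.
\end{corollary}

\begin{proof}
The ring $\Sk_1(\Sigma)$ is torsion free, so the ghost maps of $\qW_m(\Sk_1(\Sigma))$ are jointly injective. The $\Z[\zeta_e]$-linear extension of each $\Fr_e$ is injective by Theorem \ref{inputs}(3). Hence $\mathcal F_m$ is injective.

In $\A_m$, the annihilator of $t^d-1$ is generated by $N_{m,d}$. By \eqref{FV} we have $N_{m,d}\,\mathcal F_d([W])=\mathcal F_m(\mathsf V_{m/d}[W])$. Now apply Theorem \ref{center}.
\end{proof}

\begin{remark}
Let $\ell\ge5$ be a prime, $R=\Z/\ell^n$ and $t=1+\ell$. Then $t$ has order $\ell^{n-1}$, and the annihilator of $t^{\ell^k}-1$ is generated by $\ell^{n-1-k}$. The center is spanned by the elements $\ell^{n-1-k}\mathcal F_{\ell^k}([W])\,\Pi$ with $0\le k<n$. This has the same form as the center of the Weyl algebra modulo $\ell^n$ found in \cite{SV13}.
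\end{remark}

\subsection{Transparent polynomials}

Call $P\in R[e_1,e_2]$ \emph{transparent} if, for every framed knot $K$ in every oriented 3-manifold $M$, the skein $K^{[P]}$ can pass through any web in $\Sk(M;R)$.

\begin{corollary}\label{transparent}
Let $R$ be a commutative $\A_m$-algebra. The transparent polynomials over $R$ are exactly the elements of
\[
\sum_{d\mid m}\Ann_R(t^d-1)\cdot\psi^d\big(\Z[e_1,e_2]\big).
\]
\end{corollary}

\begin{proof}
Threading $\psi^d(y)$ along $K$ is the same as threading $P^{(d)}$ along the links in $K^{[y]}$. So the listed polynomials are transparent by Proposition \ref{theta}.

For the converse, let $\Sigma$ be the once-punctured torus. Let $K$ be an oriented simple curve that misses one edge of the triangulation and crosses each of the other two once. Let $w$ and $\bar w$ be the coordinates of $K$ and of its reverse. The monomial $e_1^ae_2^b$, threaded along $K$, has leading web with coordinates $aw+b\bar w$ and a unit as leading coefficient. These vectors are distinct, and we use them to well-order the monomials.

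Suppose that $P\neq0$ is transparent, with leading term $c\,e_1^ae_2^b$. Then $K^{[P]}$ is central. Put $v=aw+b\bar w$ and $d=d(v)$. As in the proof of Theorem \ref{center}, we have $c\,(t^d-1)=0$.

By Lemma \ref{lattice}, $v=du+\pi$. The coordinates of $v$ vanish on the edge that $K$ misses, while both peripheral vectors are positive there, so $\pi=0$. On another edge we find that $d$ divides $a+2b$ and $2a+b$. Since $d$ is coprime to $3$, it divides $a$ and $b$.

Let $Q=\psi^d(e_1^{a/d}e_2^{b/d})\in\Z[e_1,e_2]$. At $t=\zeta_d$, the skein $K^{[Q]}$ is the Frobenius image of $e_1^{a/d}e_2^{b/d}$ threaded along $K$. By Theorem \ref{inputs}(3), the leading monomial of $Q$ is $e_1^ae_2^b$, and its coefficient is an integer that is a unit of $\Z[\zeta_d]$, hence $\pm1$. Subtracting $\pm cQ$ from $P$ gives a transparent polynomial that is zero or has a smaller leading monomial. Induction finishes the proof.
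\end{proof}

\end{document}
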